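# One graph is enough: labeling independence of relative and coloured Tutte polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao and Hetyei determined when their relative Tutte polynomial is independent of the edge order for all graphs simultaneously. We study order independence on a single graph, a property that does not pass to minors. We give an exact criterion over any commutative ring. In characteristic zero, we show that any one 2-connected graph with a zero edge, a regular cycle and a regular cut already forces the Diao–Hetyei relations. Under non-vanishing hypotheses, even one colouring of one graph forces them block by block. For graphs without zero edges, we classify all nondegenerate order-independent weightings. Besides the Bollobás–Riordan solutions there is exactly one further family, made of iterated Wheatstone bridges at the Tutte point (−2,−2).

## 1. Introduction

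Let $N$ be a graph or matroid on $E\sqcup H$. The elements of $H$ are the *zero edges*. Each *regular* element $e\in E$ has a weight $(x_e,y_e,X_e,Y_e)$ with entries in a commutative ring.

A *contracting set* is an independent set $C\subseteq E$ such that $D=E-C$ contains no cocircuit. Fix a linear order $\phi$ on $E$. An element $e\in C$ is *active* if it is the least element of a cocircuit in $D+e$. An element $e\in D$ is *active* if it is the least element of a circuit in $C+e$. The relative Tutte polynomial [DH] is

$$T^\psi(N,\phi)=\sum_C\psi(N/C\backslash D)\prod_{\substack{e\in C\\ \text{active}}}X_e\prod_{\substack{e\in C\\ \text{inactive}}}x_e\prod_{\substack{e\in D\\ \text{active}}}Y_e\prod_{\substack{e\in D\\ \text{inactive}}}y_e .$$

Here $\psi$ is any function of the remaining matroid on $H$ or, for graphs, of the remaining blocks. We write $T$ for Las Vergnas's choice $\psi=z^{\rm rank}$, with $z$ an indeterminate [LV]. For $H=\emptyset$, $T$ is the coloured Tutte polynomial of [BR]. Put

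$$u_e=X_e-x_e,\qquad v_e=Y_e-y_e,\qquad \pi_{ef}=x_ev_f-x_fv_e,\qquad \sigma_{ef}=y_eu_f-y_fu_e .$$

### Previous results

The main theorem of Diao and Hetyei [DH, Theorem 3.16] concerns weights indexed by a set $\Lambda$ of colours. It says that $T^\psi$ is order independent for *all* coloured graphs and *all* $\psi$ if and only if $\pi_{\lambda\mu}=\sigma_{\lambda\mu}=0$ for all $\lambda,\mu\in\Lambda$.

The case $H=\emptyset$ is due to Zaslavsky [Za] and Bollobás–Riordan [BR]. Over a field, the condition there is that these relations hold or that all $X_\lambda,Y_\lambda$ vanish. Ellis-Monaghan and Traldi [ET] extended that theorem to arbitrary minor-closed classes. Chaiken [Ch] studied relative Tutte functions on minor-closed classes. Dupont, Fink and Moci [DFM] gave a coalgebraic treatment of the coloured and relative polynomials.

These characterizations all concern a whole minor-closed class, and necessity is read off from its members with two or three elements. That method does not apply to a single graph. For example, give five edges of $K_4$ the weight $(1,1,-2,-2)$ and the sixth the weight $(1,1,-1,-3)$. By Theorem C below, all 720 orders give the same value, although the Bollobás–Riordan relations fail. I know of no earlier characterization for a single graph.

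### New results

We say *nonseparable* and *block* for "connected" and "component" in the matroid sense. Call $N$ *anchored* if every block meets $H$. In Theorems A–C the weights lie in a field $F$ of characteristic zero.

**Theorem A (one matroid, all colourings).** *Fix a matroid $N$ and a set $\Lambda$ of weighted colours.*

*(i) Let $N$ be anchored. Then $T(N,\cdot)$ is order independent for every colouring $E\to\Lambda$ if and only if both of the following hold:*

- *all $\pi_{\lambda\mu}$ vanish, or $E$ contains no circuit;*
- *all $\sigma_{\lambda\mu}$ vanish, or $E$ contains no cocircuit.*

*In that case every $T^\psi(N,\cdot)$ is order independent.*

*(ii) Let $H=\emptyset$, and let $N$ be nonseparable with rank and nullity at least 2. Then $T(N,\cdot)$ is order independent for every colouring if and only if all $\pi_{\lambda\mu},\sigma_{\lambda\mu}$ vanish or all $X_\lambda,Y_\lambda$ vanish.*

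To put (i) in the language of [DH], let $I$ be a radical ideal of $\mathcal R[\Lambda]$, where $\mathbb Q\subseteq\mathcal R$. Apply (i) modulo each prime containing $I$. It follows that "for any $G$ and $\psi$" in the Diao–Hetyei theorem can be replaced by *any one* anchored graph whose regular edges contain a cycle and a cut, together with $\psi=z^{\rm rank}$ for $z=1,2,\dots$. The word "radical" is needed, since the differences between orders are homogeneous of degree $|E|$.

The next two theorems fix the colouring as well. When $x_ey_e\ne0$, put $a_e=u_e/y_e$ and $b_e=v_e/x_e$. Then $\sigma_{ef}=0$ means $a_e=a_f$, and $\pi_{ef}=0$ means $b_e=b_f$.

**Theorem B (one weighted graph with zero edges).** *Let $G$ be an anchored graph with all $x_e,y_e,u_e,v_e$ nonzero. Assume:*

*(N) None of the functions $T(G/W,\cdot)$, for $W$ a block of $G\backslash H$, and $T(G\backslash W,\cdot)$, for $W$ a block of $G/H$, is identically zero.*

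*Then the following are equivalent:*

1. *$T(G,\cdot)$ is order independent.*
2. *$T^\psi(G,\cdot)$ is order independent for every $\psi$.*
3. *$b$ is constant on each block of $G\backslash H$, and $a$ is constant on each block of $G/H$.*

*Condition (N) is automatic if $G\backslash H$ and $G/H$ are nonseparable. It is also automatic for real weights with $x_e,y_e>0$ and $X_e,Y_e\ge0$.*

For $c\ne0$, call a weight *$c$-special* if it is a nonzero multiple of $(c,1,-2c,-2)$. A *Wheatstone substitution* replaces an edge $st$ of $c$-special weight by five edges $si,it,sj,jt,ij$ of $c$-special weights, where $i,j$ are new vertices.

**Theorem C (one weighted graph without zero edges).** *Let $G$ be a nonseparable graph with at least two edges and $H=\emptyset$. Suppose all $x_e,y_e,X_e,Y_e,u_e,v_e$ are nonzero. Then $T(G,\cdot)$ is order independent if and only if*

1. *$a$ and $b$ are constant, or*
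2. *$G$ is obtained by zero or more Wheatstone substitutions from a digon $\{e,f\}$ with $X_ey_f+Y_ex_f=X_fy_e+Y_fx_e$.*

The proofs rest on a commutator criterion valid over every ring (Proposition 1) and a non-vanishing theorem for graphs (Theorem 4). Section 6 gives counterexamples to stronger forms of Theorems B and C.

### Notation and standard facts

We write $r$ for rank, $n$ for nullity, and $x^S=\prod_{e\in S}x_e$. The minors $N|W$ and $N.W$ are obtained by deleting and by contracting, respectively, everything outside $W$. The set of edges at a vertex $i$ is $\delta(i)$. Isolated vertices are ignored.

**(F1)** If $M$ is nonseparable, then so is $M/e$ or $M\backslash e$. The choice can be made to retain a prescribed nonseparable minor not containing $e$ [Ox, §4.3].

**(F2)** For matroids with at least two elements, Crapo's invariant $\beta(M)$ is a positive integer if $M$ is nonseparable and is $0$ otherwise. It equals $1$ for a digon. It satisfies $\beta(M)=\beta(M/e)+\beta(M\backslash e)$ for larger nonseparable $M$ [Cr].

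**(F3)** Let $M=K\oplus_2M'$ be a 2-sum of nonseparable matroids with basepoint $m$, where digons are allowed. Write $A=E(K)-m$ and $B=E(M')-m$. Deleting and contracting some but not all elements of $A$ leaves $M$ nonseparable exactly when it leaves $K$ nonseparable. If it reduces $K$ to the digon $\{m,g\}$, it reduces $M$ to $M'_g$, the copy of $M'$ with $m$ renamed $g$ [Ox, §7.1].

## 2. A commutator criterion

This section holds over any commutative ring. We identify graphs that have the same edge-labelled blocks, so that deletion and contraction agree on loops and bridges.

On formal linear combinations of minors containing $e$, define

$$P_eN=\begin{cases}v_e\,N/e& e\text{ a loop},\\ x_e\,N/e&\text{otherwise},\end{cases}\qquad Q_eN=\begin{cases}u_e\,N\backslash e& e\text{ a coloop},\\ y_e\,N\backslash e&\text{otherwise}.\end{cases}$$

Then $D_e=P_e+Q_e$ is the usual deletion–contraction step, with factor $X_e$ at a coloop and $Y_e$ at a loop. This splitting underlies the subset expansions in [Tr, BC].

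An element is active exactly when it is a loop or coloop after the larger elements have been processed. Hence, for $\phi=(e_1<\dots<e_k)$,

$$T^\psi(N,\phi)=\psi(D_{e_1}\cdots D_{e_k}N).$$

Contraction does not change which of the other elements are coloops, and deletion does not change which are loops. So $P_eQ_f=Q_fP_e$ for $e\ne f$.

A *bracket* on a set $W$ is an iterated commutator using each letter of $W$ once. For a bracket $L$ and a matroid $M$ on $W$, we define scalars $p_L(M)$ and $q_L(M)$. For a single letter, $(p_e,q_e)$ is $(x_e,u_e)$ on a coloop and $(v_e,y_e)$ on a loop. For $L=[L_1,L_2]$, with $L_i$ on $W_i$, put

$$p_L(M)=p_{L_1}(M/W_2)\,p_{L_2}(M|W_2)-p_{L_1}(M|W_1)\,p_{L_2}(M/W_1).\tag{1}$$

Define $q_L$ by the same recursion with the opposite sign. Thus $q_L$ is, up to sign, $p_L$ with $(x,v)$ replaced by $(u,y)$.

**Proposition 1.** *For each $N$ and $\psi$, the differences $T^\psi(N,\phi_1)-T^\psi(N,\phi_2)$ generate the same additive group as the elements*

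$$p_L(N|W)\,T^\psi(N/W,\phi')+q_L(N.W)\,T^\psi(N\backslash W,\phi').\tag{2}$$

*Here $W\subseteq E$, $|W|\ge2$, $L$ is a bracket on $W$, and $\phi'$ is an order on $E-W$. Brackets of the form $[\cdots[[e,f],g],\dots]$ suffice. In particular, $T^\psi(N,\cdot)$ is order independent if and only if all the elements (2) vanish.*

*Proof.* Induction on $L$, using $P_eQ_f=Q_fP_e$, gives

$$L(D)=L(P)+L(Q),\qquad L(P)N=p_L(N|W)\,N/W,\qquad L(Q)N=q_L(N.W)\,N\backslash W.$$

Regard orders as words and extend $T^\psi(N,\cdot)$ linearly. Then (2) is its value on $\phi'L$, an integer combination of orders whose coefficients sum to zero.

Conversely, a difference of two orders is a sum of expressions $w[e,f]w'$ with words $w,w'$. The identity $Lg=gL+[L,g]$ moves the bracket to the right end. ∎

**Lemma 2.** *Let $|W|\ge2$. If $M$ is separable, then $p_L(M)=q_L(M)=0$. If $\pi$ vanishes on all pairs in $W$, then $p_L=0$. If $\sigma$ does, then $q_L=0$.*

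*Proof.* We have $[P_e,P_f]M=\pm\pi_{ef}\,M/\{e,f\}$ when $e,f$ are parallel, and $[P_e,P_f]M=0$ otherwise. This proves the assertion about $\pi$.

If $M=M_1\oplus M_2$, take a smallest sub-bracket involving letters from both summands. Its two entries lie in different summands, so they commute on all minors of $M$. Hence $p_L(M)=0$. The assertions for $q$ follow by substitution. ∎

These two statements contain the Diao–Hetyei theorem. Sufficiency is immediate. For necessity, take $\psi=1$ and a triple edge or a triangle with one zero edge. Then (2) is $\pm\pi_{ef}$ or $\pm\sigma_{ef}$, respectively.

For nonseparable $M$, the recursion gives

$$p_{[L,h]}(M)=x_hp_L(M/h)-v_hp_L(M\backslash h),\qquad q_{[L,h]}(M)=y_hq_L(M\backslash h)-u_hq_L(M/h).\tag{3}$$

**Lemma 3.** *In the setting of (F3), let $g\in A$ and let $L_0$ be a bracket on $B+g$. Put $L=[\cdots[L_0,h_1],\dots,h_k]$, where $A-g=\{h_1,\dots,h_k\}$. If $v_h=bx_h$ for all $h\in A-g$, then*

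$$p_L(M)=\beta(K)(-b)^{n(K)-1}x^{A-g}\,p_{L_0}(M'_g).$$

*If $u_h=ay_h$ for all $h\in A-g$, then*

$$q_L(M)=\beta(K)(-a)^{r(K)-1}y^{A-g}\,q_{L_0}(M'_g).$$

*Proof.* Iterate (3). By Lemma 2 and (F3), only sequences of deletions and contractions that keep $K$ nonseparable contribute. By (F2) there are $\beta(K)$ such sequences. Each has $n(K)-1$ deletions and $r(K)-1$ contractions, and each ends at $M'_g$. ∎

We often use the case where $M'$ is a digon. Then $K\cong M$, $B=\{e\}$ and $L_0=[e,g]$, with $p_{L_0}=\pi_{ge}$ and $q_{L_0}=\sigma_{ge}$. We call this the *one-element case* of Lemma 3.

## 3. Brackets detect nonconstant weights on graphs

We recall a standard decomposition. Let $G$ be simple and 2-connected with minimum degree at least 3, but not 3-connected. A *fragment* is a component $U$ of $G-\{s,t\}$, where $\{s,t\}$ is a separating pair. Every fragment has at least two vertices.

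Let $A$ be the set of edges with an end in $U$, and let $B$ be the set of other edges. Adding a new edge $m=st$ to each side gives $G=K\oplus_2G'$, with $|A|,|B|\ge2$.

If $U$ is minimal under inclusion, then $K$ is simple and 3-connected. Indeed, a separating pair of $K$ would cut off a component avoiding the adjacent vertices $s,t$, and this would be a smaller fragment. By (F3), $G-i$ is then nonseparable for every $i\in U$.

**Theorem 4.** *Let $G$ be a nonseparable graph with edge set $E$ and weights in $F$. If all $x_e,v_e$ are nonzero and $b$ is nonconstant, then $p_L(G)\ne0$ for some bracket $L$ on $E$. Likewise, if all $y_e,u_e$ are nonzero and $a$ is nonconstant, then some $q_L(G)\neq0$.*

*Proof.* The second statement follows from the first by substitution. We prove the first by induction on $|E|$.

If $b$ is constant on some $E-e$, the one-element case of Lemma 3 applies. So assume that $b$ is nonconstant on every $E-e$.

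If one of $G/h$ and $G\backslash h$ is separable, the other is nonseparable by (F1). Then (3) and induction finish the proof. We may therefore assume that $G$ is simple with minimum degree at least 3.

It now suffices to find a vertex $i$ such that $G-i$ is nonseparable and $b$ is nonconstant on both $W_1=\delta(i)$ and $W_2=E-\delta(i)$. The star $G|W_1$ is separable, so the second term of (1) vanishes. The graph $G/W_2$ consists of parallel edges, so both factors of the first term can be made nonzero by induction.

Suppose $G$ is 3-connected. Some vertex $j$ has $b$ nonconstant on $\delta(j)$. We can take $i=j$ unless $b$ has a constant value $b_0$ on $G-j$. In that case at least two edges $ji,ji'$ have values different from $b_0$. Each of $\delta(i)$ and $E-\delta(i)$ contains one of these two edges and also an edge of $G-j$. So this vertex $i$ works.

Otherwise, decompose $G$ along a minimal fragment $U$. If $b$ is constant on $A$, it is nonconstant on $B+g$ for $g\in A$, and Lemma 3 and induction apply. The same argument works if $b$ is constant on $B$.

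In the remaining case, since $U$ is connected, some $i\in U$ has $b$ nonconstant on $\delta(i)$. The set $E-\delta(i)$ contains $B$, so this vertex works. ∎

## 4. Proofs of Theorems A and B

The sufficiency statements follow from Proposition 1 and Lemma 2. This uses the fact that a nonseparable $N|W$ lies in a block of $N\backslash H$, and a nonseparable $N.W$ lies in a block of $N/H$. In A(ii), if all $X_\lambda,Y_\lambda$ vanish, then $T=0$ because the least element is always active.

For necessity we treat two settings together.

- **Setting A.** We may assume $F$ is algebraically closed. Let $V\subseteq F^4$ be the span of the colours, and regard $x,y,u,v$ as linear forms on $V$. By multilinearity, $T$ is order independent for every weighting $E\to V$. All these weightings are *allowed*.
- **Setting B.** Only the given weighting of $N=G$ is allowed.

Let $W\subseteq E$ with $|W|\ge2$. Call $W$ *$p$-live* if $p_L(N|W)\ne0$ for some $L$ and some allowed weighting. Define *$q$-live* in the same way using $q_L(N.W)$.

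By Lemmas 2 and 3 and Theorem 4, $W$ is $p$-live exactly when $N|W$ is nonseparable and

- in setting A, the map $(x,v):V\to F^2$ is onto;
- in setting B, $b$ is nonconstant on $W$.

The same description holds for $q$-live sets, with $N.W$, $(u,y)$ and $a$. In particular, a $p$-live set lies in a $p$-live block of $N\backslash H$, and a $q$-live set lies in a $q$-live block of $N/H$.

Call a minor *null* if its polynomial $T$ vanishes for all orders and all allowed weightings.

**Lemma 5.** *Let $N$ be anchored, with $T$ order independent for all allowed weightings. If some set is live, then $N/W$ is null for a block $W$ of $N\backslash H$, or $N\backslash W$ is null for a block $W$ of $N/H$.*

*Proof.* Suppose there is a $p$-live set; the other case is symmetric. Take a $p$-live block $W$ of $N\backslash H$. If $W$ is not $q$-live, then (2) shows that $N/W$ is null.

Otherwise $W$ lies in a $q$-live block $W'$ of $N/H$. If $W'\ne W$, then $N|W'$ is separable, and (2) shows that $N\backslash W'$ is null.

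If $W'=W$, then $N/W$ and $N\backslash W$ have the same circuits and the same cocircuits inside $E-W$. They therefore have the same contracting sets and activities. A contracting set $C$ lowers the rank by exactly $|C|$, so

$$T(N\backslash W,\phi')=z^kT(N/W,\phi'),\qquad k=r(N\backslash W)-r(N/W).$$

Here $k>0$, because $W$ is not a union of blocks of $N$. Now (2) gives $(p_L+q_Lz^k)\,T(N/W,\phi')=0$ in $F[z]$. Choosing $p_L\neq0$ shows that $N/W$ is null. ∎

The minors in Lemma 5 are anchored. To see this, suppose that $W$ is a block of $N\backslash H$ and that a block $Z$ of $N/W$ avoids $H$. Then $N|Z=(N/W)|Z=N.Z$, so $Z$ is a union of blocks of $N$, a contradiction. The other case is dual.

An anchored matroid has, for each order, a contracting set with no active elements. Indeed, its regular elements are neither loops nor coloops, and by (F1) each in turn can be removed so that the minor stays anchored.

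**Proof of Theorem B.** If condition 3 fails, some set is live. By Lemma 5, condition 1 would then contradict (N).

If $G\backslash H$ and $G/H$ are nonseparable, the minors in (N) have no regular edges, so their polynomials are powers of $z$. For the stated real weights, all terms are nonnegative, and a contracting set without active elements gives a positive term. ∎

**Proof of Theorem A(i).** By duality, it suffices to reach a contradiction when $E$ contains a circuit and $(x,v):V\to F^2$ is onto. Such a circuit is $p$-live. By Lemma 5, it is enough to show that no anchored matroid $M$, with regular set $E'$, is null.

Suppose $(x,y):V\to F^2$ is onto. Take a contracting set $C$ without active elements. Choose weights with $(x,y)=(1,0)$ on $C$ and $(x,y)=(0,1)$ off $C$. Then $T$ is a power of $z$.

Otherwise $y=cx$ on $V$ for some $c$. If $c=0$, use weights with $x=v=1$. Every step contracts an element or removes a loop, so no regular coloop ever appears. Again $T$ is a power of $z$.

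Let $c\ne0$. The space $V$ contains an affine line on which $x=1$, $v$ is a parameter, and $u$ is an affine function of $v$. This line has a point with $uv=c$ unless $u$ vanishes on it, in which case it has a point with $u=v=0$. Give all elements this weight.

If $uv=c$, expanding $D=P+Q$ gives

$$T=\sum_{S\subseteq E'}v^{|S|-r(S)}\,c^{|E'-S|}\,(u/c)^{r(M)-r(S\cup H)}\,z^{r(S\cup H)-r(S)}.$$

At $z=1/v$ this equals $v^{-r(M)}Y^{|E'|}$. So we are done unless $Y=0$, which forces $X=0$.

In the two remaining cases the weight is $(1,c,\theta,\theta c)$ with $\theta\in\{0,1\}$. Each contracting set $C$ then contributes either $0$ or $c^{|E'|-|C|}z^{r(M)-|C|}$, and at least one contribution is nonzero. These terms cannot cancel in characteristic zero. ∎

**Proof of Theorem A(ii).** Suppose $\pi$ or $\sigma$ does not vanish on $V$. By (2) for $W=E$, both $(x,v)$ and $(u,y)$ map $V$ onto $F^2$.

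Suppose first that $(x,y)$ is onto as well. The hypotheses give $N$ minors $U_{1,3}$ and $U_{2,3}$, each reached through nonseparable minors by (F1). Put the removed elements last in the order, with $(x,y)=(1,0)$ or $(0,1)$ as appropriate. This shows that both minors are order independent for all weightings in $V$. For $|W|=2$, (2) then gives $\pi_{ef}Y_g=0$ and $\sigma_{ef}X_g=0$. Hence $X=Y=0$ on $V$.

Otherwise, after rescaling all $y$ and $Y$ by one constant, $x=y$ on $V$. Neither $u$ nor $v$ vanishes identically on $\ker x$, so $V$ contains a weight $\omega=(0,0,u_0,v_0)$ with $u_0v_0\ne0$.

Give one element $e$ the weight $\omega$. Give all others the weight $\omega_1+\tau\omega=(1,1,1+a,1+b)$, where $\omega_1\in V$ is fixed and $\tau\in F$ varies. Write $r=r(N)$ and $n=n(N)$. The one-element case of Lemma 3 and (2), for $W=E$ and for $W=E-h$ with $h\ne e$, give

$$v_0(-b)^{n-1}+u_0(-a)^{r-1}=0,$$

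$$\beta(N\backslash h)\,v_0(-b)^{n-2}(1+b)+\beta(N/h)\,u_0(-a)^{r-2}(1+a)=0$$

identically in $\tau$.

The first identity forces $r=n$ and, after a shift of $\tau$, gives $a=\tau u_0$, $b=\tau v_0$ and $u_0^n+v_0^n=0$. In the second, the coefficient of $\tau^{n-1}$ gives $\beta(N\backslash h)=\beta(N/h)$, and this number is positive by (F2). The coefficient of $\tau^{n-2}$ then gives $u_0^{n-1}+v_0^{n-1}=0$. Thus $u_0=v_0$ and $2u_0^n=0$, a contradiction. ∎

## 5. Proof of Theorem C

Throughout this section $H=\emptyset$.

### 5.1 Wheatstone substitution

**Lemma 6.** *If $G$ is obtained from $G'$ by a Wheatstone substitution, then $T(G,\cdot)$ is order independent if and only if $T(G',\cdot)$ is.*

*Proof.* Scaling the weight of one edge, or scaling all $x_e$ and $X_e$ by one nonzero constant, multiplies $T$ by a nonzero constant. So we may assume that the replaced edge $m=st$ and the five new edges all have weight $(1,1,-2,-2)$. Their $u$ and $v$ equal $-3$.

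Write $G=K\oplus_2G'$ with $K=K_4$. Label $A$ by $1=si$, $2=it$, $3=sj$, $4=jt$, $5=ij$. For an order $\phi$ of $G$ and $g\in A$, let $\phi_g$ be the induced order of $G'$ with $m$ in the position of $g$. We will prove that

$$T(G,\phi)=\sum_{g\in A}c_g\,T(G',\phi_g),\qquad\sum_{g\in A}c_g=-4,\tag{4}$$

for integers $c_g$ depending on $\phi$. This gives one implication at once. The other follows by taking orders in which $A$ is an interval.

*Subset expansion.* Expanding $D=P+Q$ writes $T$ as a sum over $S\subseteq E$. An edge $e\in S$ contributes $v_e$ if it lies in the closure of the larger edges of $S$, and $x_e$ otherwise. An edge $e\notin S$ contributes $u_e$ if it lies in the coclosure of the larger edges outside $S$, and $y_e$ otherwise.

Put $S_A=S\cap A$ and

$$\theta(S_A)=(-3)^{n_K(S_A)+n_{K^*}(A-S_A)}.$$

Either $S_A$ contains an $s$–$t$ path, or $A-S_A$ contains an $s$–$t$ cut of $K\backslash m$, but not both.

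In the first case, add the edges of $S_A$ in decreasing order, and let $g$ be the edge that first joins $s$ to $t$. Compare the term of $S$ with the term of $(S\cap B)+m$ in $T(G',\phi_g)$. Every edge of $B$ contributes the same factor to both terms, and $g$ contributes the factor of $m$.

Every other edge of $A$ contributes the factor computed inside $K$. This follows from the exchange property: if $e\in\mathrm{cl}_K(J+m)-\mathrm{cl}_K(J)$, then $m\in\mathrm{cl}_K(J+e)-\mathrm{cl}_K(J)$, and likewise in $K^*$. These remaining factors multiply to $\theta(S_A)$. The second case is dual, and corresponds to the term of $S\cap B$.

For $U\subseteq A$, let $O(U)$ be the sum of $\theta(S_A)$ over those $S_A$ for which $U\cap S_A$ contains an $s$–$t$ path. Let $O^*(U)$ be the sum over those for which $U-S_A$ contains an $s$–$t$ cut. If $O=O^*$, the first formula in (4) holds with $c_g=O(A_{\ge g})-O(A_{>g})$, and then $\sum c_g=O(A)$.

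*Computing $O$.* The $s$–$t$ paths are $12$, $34$, $145$ and $235$. In inclusion–exclusion, each path has coefficient $1$, each four-element subset of $A$ has coefficient $-1$, and $A$ has coefficient $2$. For each of these sets $J$,

$$\sum_{S_A\supseteq J}\theta(S_A)=(-3)^{n(J)}\,t_{K/(J+m)}(-2,-2),$$

where $t_M$ is the ordinary Tutte polynomial.

For $J=12$ or $34$, the minor is a triple edge, and the value is $-2-2+4=0$. The value is $4$ for $J=145$ or $235$, it is $6$ for $|J|=4$, and it is $9$ for $J=A$. Therefore

$$O(U)=4\,[145\subseteq U]+4\,[235\subseteq U]-6\binom{|U|}{4}+18\,[U=A].$$

The transposition $(2\,3)$ is an isomorphism from the matroid of $K$ to its dual, and it fixes $m$. So it carries $O$ to $O^*$. It also leaves the last formula unchanged. Hence $O=O^*$, and $O(A)=8-30+18=-4$. ∎

The digon equation in Theorem C says exactly that the two orders of the digon agree. So Lemma 6, together with Proposition 1 and Lemma 2, proves sufficiency.

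### 5.2 A characterization of $K_4$

**Lemma 7.** *Let $K$ be a simple 3-connected graph with an edge $m$. Call the vertices not on $m$ inner. Suppose that, for every inner vertex $i$ and all distinct $e,f\in\delta(i)$,*

*(α) $K/(\delta(i)-e-f)$ is nonseparable, and*

*(β) $K/(\delta(i)-e)$ is separable.*

*Then $K=K_4$.*

*Proof.* Let $\Gamma(i)$ be the set of neighbours of $i$, and put $R_i=K-i-\Gamma(i)$. Contracting a nonempty proper subset of $\delta(i)$ gives a nonseparable graph exactly when no loop appears and the uninvolved vertices induce a connected graph.

Let $i$ be inner of degree at least 4. By (α), no two vertices of $\Gamma(i)$ are adjacent, and $R_i+j+k$ is connected for distinct $j,k\in\Gamma(i)$. By (β), each $R_i+j$ is disconnected. Thus every $j\in\Gamma(i)$ *misses* some component of $R_i$, meaning that it has no neighbour there. No component is missed by two vertices of $\Gamma(i)$.

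Let $R'$ be a largest component of $R_i$. At most one component contains an end of $m$. So some $j\in\Gamma(i)$ has a neighbour in $R'$ and misses a component $R''$ that contains no end of $m$. Any $i'\in R''$ is inner, and $R_{i'}$ contains the connected set $R'+j$.

Consequently, an inner vertex $i$ that maximizes the largest component size of $R_i$ has degree 3. By 3-connectivity, every component of $R_i$ is adjacent to all three neighbours of $i$. So every $R_i+j$ is connected, and (β) forces $\Gamma(i)$ to be a triangle.

Some $j\in\Gamma(i)$ is inner. It has adjacent neighbours, so it also has degree 3. Unless $K=K_4$, the other two vertices of $\Gamma(i)$ separate $\{i,j\}$ from the rest of $K$. ∎

### 5.3 Necessity

Assume that $T(G,\cdot)$ is order independent and that $a,b$ are not both constant. We prove condition 2 by induction on $|E|$. The case $|E|=2$ is clear, so let $|E|\ge3$.

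Recall that $W$ is $p$-live exactly when $G|W$ is nonseparable and $b$ is nonconstant on $W$. It is $q$-live exactly when $G.W$ is nonseparable and $a$ is nonconstant on $W$. Proposition 1 gives two rules.

**(L1)** If $W$ is $p$-live but not $q$-live, then $G/W$ is null. In particular, $W$ does not span $G$, since otherwise $T(G/W)=Y^{E-W}\ne0$.

**(L2)** If $W$ is $q$-live but not $p$-live, then $G\backslash W$ is null. In particular, $E-W$ is not a forest, since otherwise $T(G\backslash W)=X^{E-W}\ne0$.

**Step 1: $G$ is simple with minimum degree at least 3.**

Taking $W=E$ shows that both $a$ and $b$ are nonconstant. If $g,g'$ are parallel, (L1) makes $b$ constant on $E-g$ and on $E-g'$, hence on $E$. This is a contradiction. Series pairs are excluded in the same way by (L2).

Applied to a graph consisting of parallel edges, this argument also shows:

**(L3)** If a graph consisting of at least three parallel edges of nondegenerate weight is null, then $a$ and $b$ are constant on it.

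Here "nondegenerate" means that the weights satisfy the hypothesis of Theorem C.

**Step 2: choosing a 3-connected piece.**

We find a decomposition $G=K\oplus_2G'$, with $K$ simple and 3-connected and $G'$ possibly a digon, such that every inner vertex $i$ of $K$ satisfies

$$b\text{ is nonconstant on }E-\delta(i),\qquad a\text{ is nonconstant on }(E-\delta(i))+e\ \text{ for all }e\in\delta(i).\tag{5}$$

*Suppose $G$ is 3-connected.* If $b$ is constant on both $G-i$ and $G-j$ with $i\ne j$, then $ij$ is an edge, and it is the unique edge with an exceptional value of $b$. So all vertices $i$ with $b$ constant on $G-i$ lie on one edge. Let $B$ consist of such an edge, so that $K\cong G$.

For inner $i$, the set $W=E-\delta(i)$ is then $p$-live. If $a$ were constant on $W+e$, then $G/W$ would be null by (L1). By (L3), $a$ would be constant on $\delta(i)$, and hence on $E$. This proves (5).

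*Suppose $G$ is not 3-connected.* Choose minimal fragments inside two different components of $G$ minus a separating pair. They give partitions $(A_1,B_1)$ and $(A_2,B_2)$ of $E$ with $A_1\cap A_2=\emptyset$.

Say that $a$ or $b$ *fails at $k$* if it is constant on $B_k+g_k$ for some $g_k\in A_k$. The same function cannot fail at both indices, because the sets $B_1+g_1$ and $B_2+g_2$ overlap and cover $E$.

Suppose $b$ fails at 1 and $a$ fails at 2. Then $b$ is constant on $A_2\subseteq B_1$, so it is nonconstant on $B_2+g_2$. Theorem 4 and Lemma 3 give a bracket $L$ on $E$ with $p_L(G)\ne0$ that contains a sub-bracket $L_0$ on $B_2+g_2$. But $q_{L_0}=0$ by Lemma 2, so $q_L(G)=0$. This contradicts (2) for $W=E$.

The same holds with the indices exchanged. So at one index neither function fails, and that decomposition satisfies (5).

**Step 3: $K=K_4$.**

Let $i$ be inner, and let $e,f\in\delta(i)$ be distinct. The set $(E-\delta(i))+e+f$ is $p$-live and spans $G$. By (L1) it is $q$-live, so $G/(\delta(i)-e-f)$ is nonseparable.

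The set $(E-\delta(i))+e$ has a bridge, so it is not $p$-live. Its complement is a forest, so by (L2) it is not $q$-live. By (5), $G/(\delta(i)-e)$ is therefore separable. Now (F3) and Lemma 7 give $K=K_4$.

**Step 4: the five edges of $A$ are $c$-special for one $c$.**

For either inner vertex $i$, the set $W=E-\delta(i)$ is $p$-live. It is not $q$-live, since $G/\delta(i)$ has loops. By (L1) the triple edge $G/W$ is null, and by (L3) both $a$ and $b$ are constant on $\delta(i)$. The two inner stars overlap, so $a$ and $b$ take constant values $a_0,b_0$ on $A$.

Fix $h\in A$ and choose $g\in A-h$. Since $b$ is nonconstant on $B+g$, Theorem 4 gives a bracket $L_0$ with $p_{L_0}(G'_g)\ne0$. Put

$$\mu=b_0\,x^{A-g-h}p_{L_0}(G'_g)\ne0,\qquad\nu=a_0\,y^{A-g-h}q_{L_0}(G'_g).$$

We have $\beta(K_4)=2$ and $\beta(K_4\backslash h)=\beta(K_4/h)=1$. So Lemma 3 and (2), for $W=E$ and $W=E-h$, give

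$$\mu v_h+\nu u_h=0,\qquad\mu Y_h+\nu X_h=0.$$

Subtracting gives $\mu y_h+\nu x_h=0$. Hence $u_h/x_h=v_h/y_h$. Call this ratio $\xi_h$. It satisfies $\xi_h^2=a_0b_0\neq0$ and $1+\xi_h=Y_h/y_h\ne0$.

For the triple edge on $\delta(i)$, the subset expansion gives $b_0T=Y^{\delta(i)}-(1-a_0b_0)\,y^{\delta(i)}$. This triple edge is null, so

$$\prod_{h\in\delta(i)}(1+\xi_h)=1-a_0b_0.$$

If two of these $\xi_h$ were opposite, their factors would multiply to $1-a_0b_0\ne0$. The third $\xi_h$ would then be zero, which is impossible. So all three equal some $\xi$ with $(1+\xi)^2=1-\xi$, and therefore $\xi=-3$.

It follows that every $h\in A$ has $X_h=-2x_h$, $Y_h=-2y_h$ and $x_h/y_h=-a_0/3$. Thus $G$ is obtained from $G'_g$ by a Wheatstone substitution. By Lemma 6, $T(G'_g,\cdot)$ is order independent, and $b$ is nonconstant on $G'_g$. Induction completes the proof of Theorem C. ∎

## 6. Limits of the hypotheses

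Each example is checked by Proposition 1.

**Condition (N) cannot be dropped from Theorem B.** Take a 4-cycle with one zero edge, and double its other three edges. Put $\omega=(1,1,3,3)$ and $\omega'=(-1,1,1,-1)$. Weight two of the digons by $(\omega',\omega')$ and $(\omega,\omega')$. Weight the third digon $W$ by $\omega$ and $(1,1,3,4)$.

Then $a\equiv2$, and $W$ is the only live set. The subset expansion gives $T(G/W)=-2z+2z=0$. So $T(G)$ is order independent, although $b$ is nonconstant on $W$.

**Theorems B and 4 fail for general matroids.** Take $U_{2,5}$ with one zero element. Let $x=1$, $v=(1,1,-1,-1)$ and $u=y=-v$, so that $Y=0$.

All $q_L$ with at least two letters vanish. Two-element restrictions are separable, and $N/W$ is null for $|W|=3$. Finally,

$$p_{[[[e,f],g],h]}(U_{2,4})=-(v_e-v_f)(v_g+v_h)=0,$$

and every bracket is a linear combination of brackets of this form. So every $T^\psi$ is order independent, although $b$ is nonconstant.

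**Theorem C needs non-vanishing assumptions on both $(X,Y)$ and $(u,v)$.** If all $X_e=Y_e=0$, then $T=0$ for arbitrary $x_e,y_e$.

For $(u,v)$, take $K_{2,3}$ and weight each of its three two-edge branches by $(1,1,1,1)$ and $(-1,1,-1,1)$. Then change $Y_e$ arbitrarily on one edge $e$. There are no $q$-live sets, in the sense of the original definition, and $p_L(G|W)\ne0$ requires $W$ to be a cycle through $e$. In that case $G/W$ is a null digon. So $T$ is order independent for every value of $Y_e$.

Proposition 1 still applies to such degenerate weights and in positive characteristic. We do not claim a structural classification of single weightings in those cases.
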